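\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\hb}{\overline{h}}
\newcommand{\vv}{\mathsf{v}}

\title{The sharp threshold between global regularity and concentration for a kinetic granular media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agueh and Carlier constructed global generalized solutions of the one-dimensional kinetic granular media equation with quadratic interaction. We determine exactly when these solutions concentrate. Let $G_0$ be the distribution function of the initial positions and let $h$ be the density of $v+G_0(x)$ under the initial datum. If $h\le 1$, every integrable datum generates a unique measure solution, which stays in $L^1$ and solves the kinetic equation, and $C^1$ decaying data generate global classical solutions. Otherwise, classical solutions blow up in finite time and every global measure solution develops atoms.
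\end{abstract}

\textbf{Keywords:} granular media, critical threshold, blow-up, Hilbert transform, gradient flows.

\textbf{AMS Subject Classifications:} 35Q70, 35B44, 35A09, 82C40.

\section{Introduction}

Benedetto, Caglioti and Pulvirenti \cite{bcp} proposed to describe a one-dimensional gas of slightly inelastic grains by the equation
\[
\partial_t f+v\,\partial_x f=\partial_v\big(f\,(W'\star_v f)\big),
\]
where $W$ is even and convex and the convolution acts on the velocity alone. Friction concentrates the velocities, free transport disperses the positions, and the basic question is which effect prevails. This article answers it for $W(v)=v^2/2$, that is, for
\begin{equation}\label{kin}
\partial_t f+v\,\partial_x f=\partial_v\Big(f\int_\R (v-w)f_t(x,w)\dd w\Big),\qquad f|_{t=0}=f_0,
\end{equation}
where $f_0$ is a probability density on $\R^2$. We write $\rho=\int f\dd v$, $m=\int vf\dd v$ and $G_t(x)=\int_{-\infty}^x\rho_t$.

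For $W(v)=|v|^3/3$, local existence and global existence for small data go back to \cite{bcp}. Local existence for other potentials is due to Agueh \cite{agueh}, and a priori estimates to Agueh, Carlier and Illner \cite{aci}. For \eqref{kin}, Agueh and Carlier \cite{ac} discovered that the \emph{label} $a=v+G_t(x)$ is constant along characteristics. They used it to define measure solutions, and proved that for compactly supported data one of these, a gradient flow, exists globally and is unique among gradient flows. A general theory of such flows was later developed by Peszek and Poyato \cite{pp}.

These results do not say whether the generalized solution of an integrable datum remains a function, or whether it solves \eqref{kin}. Carrillo, Shu, Wang and Xu \cite{cswx} built blowing-up solutions of infinite mass and gave numerical and heuristic evidence of blow-up at finite mass. They pointed out that concentration for the solutions of \cite{ac} had been neither proved nor disproved. More recently, Cheng, Ha, Lee and Wang \cite{chlw} obtained \eqref{kin} as a formal limit of the Cucker--Smale model. They proved local well-posedness, global well-posedness for small coupling, and blow-up of some monokinetic solutions.

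We show that the answer depends only on the density $h$ of the labels, and more precisely on whether
\begin{equation}\label{crit}
h(a):=\int_\R f_0\big(x,a-G_0(x)\big)\dd x\le 1\quad\text{for a.e. }a\in\R .
\end{equation}
Our main result, Theorem \ref{main}, applies to every probability density $f_0$, with no assumption on its support, moments or size. Global measure solutions always exist. If \eqref{crit} holds, there is only one; it belongs to $C(\R_+;L^1)$ and solves \eqref{kin} in the sense of distributions. If \eqref{crit} fails, every global measure solution develops atoms. For $C^1$ data with some decay, Theorem \ref{classical} shows that the classical solution is global if and only if \eqref{crit} holds. The borderline case $\max h=1$ is included, and it is a natural one: it contains every product datum whose velocities lie in an interval of length $1$. Finally, when \eqref{crit} fails, Theorem \ref{clusters} gives an explicit time after which the gradient flow always has an atom, and bounds on the limiting mass of the largest one.

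Concentration comes from the fact that particles end up sorted by label. Its quantitative form involves a convex envelope, as in the sticky particle theory of Brenier and Grenier \cite{bg} and in the work of Leslie and Tan \cite{lt} and Galtung \cite{galtung} on clusters in the monokinetic Euler alignment system. Regularity rests on an identity that we have not found in the literature: the compression of the flow along a characteristic is the increment of a Hilbert transform in the label variable. The function being transformed takes values in $[0,\sup h]$, so two classical facts apply. They are Zygmund's exponential inequality \cite[Ch.~VII]{zyg} and the exponential representation of Cauchy transforms behind the Markov--Krein correspondence \cite{kerov}.

Section \ref{sec-meas} recalls the formulation of \cite{ac} and proves general existence and weak--strong uniqueness results. Section \ref{sec-conc} deals with concentration and Section \ref{sec-class} with classical solutions. Integrable data are treated in Section \ref{sec-L1}, which ends with some remarks.

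\section{Labels and measure solutions}\label{sec-meas}

\subsection{The reformulation}

Throughout, $f_0$ is a probability density on $\R^2$, and
\[
\nu_0^a(x):=f_0(x,a-G_0(x)),\qquad \eta_0:=\nu_0^a(x)\dd x\dd a,\qquad \hb:=\|h\|_{L^\infty}\in(0,\infty].
\]
Thus $h$ is the second marginal of $\eta_0$. If $\eta_t$ is a probability measure in the variables $(x,a)$, we denote by $\rho_t$ its first marginal and set $G_t(x)=\rho_t((-\infty,x])$ and $G_t^-(x)=\rho_t((-\infty,x))$. The following is \cite[Definition 2.1]{ac}, without the restrictions on supports and moments.

\begin{defi}
A measure solution is a narrowly continuous curve $t\mapsto\eta_t$ of probability measures on $\R^2$, starting from $\eta_0$, such that $\partial_t\eta+\partial_x(\vv\eta)=0$ for a Borel field $\vv$ satisfying
\[
a-G_t(x)\le \vv_t(x,a)\le a-G_t^-(x)\qquad \eta_t\otimes\mathrm{d}t\text{-a.e.}
\]
It is global if it is defined for all $t\ge0$.
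\end{defi}

By the superposition principle \cite[Theorem 8.2.1]{ags}, a narrowly continuous probability solution of a continuity equation with a bounded Borel field is the law at time $t$ of a random integral curve of that field. We apply this in the variables $(x-at,a)$, concatenating over successive time intervals if necessary. We obtain a random label $a$ and a random Lipschitz curve $X$ such that $(X_t,a)$ has law $\eta_t$ and, almost surely, $\dot X_t=\vv_t(X_t,a)$ for a.e. $t$. In particular,
\begin{equation}\label{incl}
a-G_t(X_t)\le \dot X_t\le a-G_t^-(X_t)\quad\text{for a.e. }t.
\end{equation}
We call $(X,a)$ a \emph{representation} of $\eta$. Conversely, if a random pair satisfies \eqref{incl}, with $G_t$ the distribution function of $X_t$, its laws form a measure solution with $\vv_t=\E[\dot X_t\,|\,X_t,a]$.

A \emph{weak solution} of \eqref{kin} on $[0,T]$ is a curve of probability densities $f\in C([0,T];L^1(\R^2))$, starting from $f_0$, such that $|v-w|f_t(x,v)f_t(x,w)$ is integrable in $(t,x,v,w)$ and \eqref{kin} holds in the sense of distributions.

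\begin{lem}\label{weak}
If $f$ is a weak solution and $\int(1+|v|)f\dd v\in L^2((0,T)\times\R)$, then the densities $\nu_t^a(x):=f_t(x,a-G_t(x))$ form a measure solution.
\end{lem}

\begin{proof}
Testing \eqref{kin} with $\varphi(t,x)\chi(v/R)$, where $\chi$ is a cut-off, and letting $R\to\infty$ gives $\partial_t\rho+\partial_xm=0$. So $\partial_tG+m$ does not depend on $x$. It vanishes, because $m\in L^2$ and $G\to0$ as $x\to-\infty$. Denote mollification in $(t,x)$ by a superscript $\eps$, and test \eqref{kin} with $\phi(t,x,v+G^\eps_t(x))$, where $\phi\in C_c^\infty((0,T)\times\R^2)$:
\[
\int f\,\Big(\partial_t\phi+v\,\partial_x\phi+\big[(\rho^\eps-\rho)v-(m^\eps-m)\big]\partial_a\phi\Big)\dd t\dd x\dd v=0 .
\]
The last term tends to $0$ by the Cauchy--Schwarz inequality in $(t,x)$. The limit identity is the continuity equation for $\nu$ with $\vv=a-G$.
\end{proof}

\subsection{Existence and weak--strong uniqueness}

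For a compactly supported probability measure $\eta$ with first marginal $\rho$, let
\[
J(\eta):=\frac14\iint|x-y|\dd\rho(x)\dd\rho(y)+\int\Big(\frac12-a\Big)x\dd\eta(x,a).
\]
We use the following result of Agueh and Carlier \cite[Proposition 3.7, Theorems 4.5 and 5.1]{ac}. If $f_0$ has compact support, there is a unique global measure solution, called the \emph{gradient flow}, whose support is bounded on bounded time intervals and which satisfies, for a.e. $t$,
\begin{equation}\label{subdiff}
J(\theta)-J(\eta_t)\ge-\int\vv_t(y,a)(z-y)\dd\gamma(y,z,a)
\end{equation}
for every compactly supported $\gamma$ with $(y,a)$-marginal $\eta_t$ and $(z,a)$-marginal $\theta$.

\begin{prop}\label{exist}
Every probability density $f_0$ admits a global measure solution.
\end{prop}

\begin{proof}
Let $\eta_0^n$ be $\eta_0$ conditioned on $[-n,n]^2$. It has a density $\nu_0^n$ and comes from the compactly supported datum $\nu_0^n(x,v+G_0^n(x))$. Let $(X^n,a^n)$ represent the corresponding gradient flow. The curves $t\mapsto X^n_t-a^nt$ are $1$-Lipschitz, so the laws of $(X^n,a^n)$ are tight. By Skorokhod's theorem we may assume that a subsequence converges almost surely, locally uniformly in time, to some $(X,a)$. Let $G_t$ be the distribution function of $X_t$. The portmanteau theorem gives, almost surely and for all $t$,
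\[
G_t^-(X_t)\le\liminf_n (G_t^{n})^-(X^n_t)\le\limsup_n G^n_t(X_t^n)\le G_t(X_t).
\]
By Fatou's lemma, the time-integrated form of \eqref{incl} passes to the limit.
\end{proof}

The next statement compares a solution with arbitrary measure solutions, which need not be gradient flows.

\begin{prop}\label{unique}
If $\eta$ is a measure solution on $[0,T]$ and $\rho_t$ is atomless for every $t$, then $\eta$ is the only measure solution on $[0,T]$ starting from $\eta_0$.
\end{prop}

\begin{proof}
Since the $\rho_t$ are atomless, $t\mapsto G_t$ is continuous in the uniform norm. Hence the $G_t$ have a common modulus of continuity $\omega$. Since they are also nondecreasing, $\dot X=a-G_t(X)$ has a unique forward solution for each initial point, and this flow transports $\eta_0$ to $\eta_t$.

Let $(\tilde X,a)$ represent another measure solution, with distribution functions $\tilde G_t$. Solve $\dot X=a-G_t(X)$ with $X_0=\tilde X_0$, so that $(X_t,a)$ has law $\eta_t$. Both $Z_t:=X_t-\tilde X_t$ and $D(t):=\|Z_t\|_{L^\infty}$ are $1$-Lipschitz in $t$, and $D(0)=0$. By the definition of $D$ and the continuity of $G_s$,
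\[
G_s(x-D(s))\le\tilde G_s^-(x)\le\tilde G_s(x)\le G_s(x+D(s)).
\]
Therefore \eqref{incl} gives
\[
-\omega\big(D(s)+Z_s\big)\le\dot Z_s\le\omega\big(D(s)-Z_s\big).
\]
If $Z_{t+\delta}>D(t)$, then $D(s)-Z_s\le2\delta$ on $[t,t+\delta]$, and so $Z_{t+\delta}\le D(t)+\delta\omega(2\delta)$. The same argument applies to $-Z$. Thus $D(t+\delta)\le D(t)+\delta\omega(2\delta)$. Summing over a partition of $[0,t]$ and letting $\delta\to0$, we get $D(t)=0$.
\end{proof}

\subsection{A family of examples}\label{sec-ex}

Let $\rho_0$ and $\phi$ be probability densities on $\R$, let $\beta\in\R$, and take
\[
f_0(x,v)=\rho_0(x)\,\phi\big(v+\beta G_0(x)\big),\qquad\text{so that}\qquad h(a)=\int_0^1\phi\big(a-(1-\beta)\xi\big)\dd\xi .
\]
For $\beta\neq1$, $h(a)$ is the average of $\phi$ over an interval of length $|1-\beta|$. So \eqref{crit} holds for all $\rho_0$ and $\phi$ when $\beta\le0$ or $\beta\ge2$. In particular it holds for all product data ($\beta=0$), and for these $\hb=1$ as soon as $\phi$ is supported in an interval of length $1$. For $0<\beta<2$, \eqref{crit} fails whenever the support of $\phi$ is short enough. In this family a moderate compression can thus create a singularity, whereas a strong one cannot.

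\section{Concentration above the threshold}\label{sec-conc}

We denote by $\alpha(t):=\max_x\rho_t(\{x\})$ the mass of the largest atom at time $t$.

\subsection{Atoms of measure solutions}

\begin{prop}\label{atoms}
Every global measure solution satisfies
\begin{equation}\label{avg}
\liminf_{T\to\infty}\frac1T\int_0^T\alpha(t)\dd t\ \ge\ \frac12\sup_I\int_I(h-1)\dd a ,
\end{equation}
where $I$ ranges over bounded intervals. The right-hand side is positive if $\hb>1$.
\end{prop}

\begin{proof}
Let $X^1,X^2$ be two curves satisfying \eqref{incl} with labels $a_1<a_2$. At almost every time at which $X^2<X^1$,
\[
\frac{\mathrm d}{\mathrm dt}(X^2-X^1)\ge a_2-a_1+G_t^-(X^1)-G_t(X^2)\ge a_2-a_1 .
\]
Hence $X_t^1\le X^2_t$ for all large $t$.

Fix $I$ and $\eps>0$. Since the law of the labels is atomless, we can pick two realizations $X^1,X^2$ of a representation whose labels $a_1<a_2$ satisfy
\[
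\int_{a_1}^{a_2}(h-1)\ge\int_I(h-1)-\eps .
\]
Indeed, we may assume that $\int_I h>0$, and take $a_1,a_2\in I$ so that $I\setminus(a_1,a_2)$ has probability less than $\eps$. By the first paragraph, almost every curve with label in $(a_1,a_2)$ eventually stays in $[X_t^1,X_t^2]$. Fatou's lemma gives
\[
\liminf_{t\to\infty}\rho_t([X^1_t,X^2_t])\ge\int_{a_1}^{a_2}h .
\]
On the other hand, for a.e. large $t$,
\[
\frac{\mathrm d}{\mathrm dt}(X^2-X^1)\le a_2-a_1-G_t^-(X^2)+G_t(X^1)\le a_2-a_1-\rho_t([X^1_t,X^2_t])+2\alpha(t).
\]
Averaging in time and using $X^2-X^1\ge0$ proves \eqref{avg}. The last claim follows from Lebesgue's differentiation theorem.
\end{proof}

\subsection{Clusters of the gradient flow}

In this subsection $f_0$ has compact support and $(X,a)$ represents the gradient flow on a probability space $\Omega$. Let $F$ and $A$ be the distribution function and the quantile function of $h$. Then $U:=F(a)$ is uniform on $(0,1)$ and $a=A(U)$ almost surely. For $\xi\in[0,1]$ set
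\[
\Psi(\xi):=\int_0^\xi(A(s)-s)\dd s,\qquad \Gamma:=\text{convex envelope of }\Psi,\qquad\Delta:=\Psi-\Gamma ,
\]
and let $V_\infty:=\Gamma'(U)$. We have $\Delta\equiv0$ exactly when $A(s)-s$ is nondecreasing, that is, when $F$ is $1$-Lipschitz, which is \eqref{crit}.

For $Y\in L^2(\Omega)$ with quantile function $Q_Y$, and $Y'$ an independent copy of $Y$, define
\[
\JJ(Y):=\frac14\E|Y-Y'|+\E\Big[\Big(\frac12-a\Big)Y\Big]=\int_0^1\xi\, Q_Y(\xi)\dd\xi-\E[aY].
\]
This functional is convex, continuous and positively homogeneous, so $\partial\JJ(Y)\subset\partial\JJ(0)$ for all $Y$. Apply \eqref{subdiff} to the law of $(X_t,Y,a)$ with $Y$ bounded. By density, $-\dot X_t\in\partial\JJ(X_t)$ for a.e. $t$. The Hilbertian theory \cite[Theorems 3.1 and 3.2]{brezis} then shows that $X$ has a right derivative $\dot X_t$ in $L^2(\Omega)$ at every $t$, that $-\dot X_t\in\partial\JJ(X_t)$, that $\|\dot X_t\|$ is nonincreasing, and that $\frac{\mathrm d}{\mathrm dt}\JJ(X_t)=-\|\dot X_t\|^2$ a.e.

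\begin{lem}\label{minimal}
The function $\Theta(\xi):=\xi^2/2+\Delta(\xi)$ is convex and $a-V_\infty=\Theta'(U)$. Moreover $-V_\infty\in\partial\JJ(0)$, and $\|w-V_\infty\|^2\le\|w\|^2-\|V_\infty\|^2$ whenever $-w\in\partial\JJ(0)$.
\end{lem}

\begin{proof}
We have $\Theta(\xi)=\int_0^\xi A-\Gamma(\xi)$, which gives the formula for $a-V_\infty$. On each component of $\{\Delta>0\}$, $\Gamma$ is affine and so $\Theta$ is convex. At any other point, the tangent to $\xi^2/2$ supports $\Theta$. A continuous function with a local supporting line at every point is convex.

For bounded $Y$, the rearrangement inequality and $\Delta(0)=\Delta(1)=0$ give
\[
\E[(a-V_\infty)Y]\le\int_0^1\Theta'Q_Y=\int_0^1\xi\, Q_Y\dd\xi-\int_0^1\Delta\dd Q_Y\le\int_0^1\xi\, Q_Y\dd\xi .
\]
Thus $\JJ(Y)\ge-\E[V_\infty Y]$, that is, $-V_\infty\in\partial\JJ(0)$. Both inequalities are equalities for $Y=V_\infty$, since $\Gamma'$ is nondecreasing and locally constant on $\{\Delta>0\}$. Hence $-\|V_\infty\|^2=\JJ(V_\infty)\ge-\E[wV_\infty]$ whenever $-w\in\partial\JJ(0)$, which is the last claim.
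\end{proof}

Let $s_0$ be the standard deviation of $\rho_0$. Let $\ell_-$ be the length of the longest component of $\{\Delta>0\}$, and $\ell_+$ that of the longest interval on which $\Gamma$ is affine (zero if there is none).

\begin{thm}\label{clusters}
For all $t>0$ and $x\in\R$, the gradient flow satisfies
\begin{equation}\label{cut}
\|\dot X_t-V_\infty\|\le\frac{s_0}{t},\qquad \Delta(G_t(x))\le\frac{s_0}{2t}.
\end{equation}
If $\hb>1$, then $\rho_t$ has an atom for every $t>s_0/(2\max\Delta)$. In all cases,
\[
\ell_-\le\liminf_{t\to\infty}\alpha(t)\le\limsup_{t\to\infty}\alpha(t)\le\ell_+ .
\]
\end{thm}

\begin{proof}
We begin with the usual regularizing estimate for convex gradient flows (see \cite[Chapter 4]{ags}). With $c:=\E X_0$,
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac12\|X_t-c\|^2+t\big(\JJ(X_t)-\JJ(c)\big)\Big)\le-t\|\dot X_t\|^2 .
\]
Since $\JJ(X_t)-\JJ(c)=\JJ(X_t-c)\ge-\|V_\infty\|\|X_t-c\|$, the quantity in parentheses is at least $-t^2\|V_\infty\|^2/2$. Integrating and using the monotonicity of $\|\dot X_t\|$, we find $t^2(\|\dot X_t\|^2-\|V_\infty\|^2)\le s_0^2$. Lemma \ref{minimal} now gives the first bound in \eqref{cut}.

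Let $S:=\{X_t\le x\}$ and $\xi:=G_t(x)$. By dominated convergence, the right derivative of $\eps\mapsto\JJ(X_t+\eps\indi_S)$ at $0$ is
\[
-\frac{\xi(1-\xi)}2+\E\Big[\Big(\frac12-a\Big)\indi_S\Big]=\frac{\xi^2}2-\E[a\indi_S].
\]
This derivative is at least $-\E[\dot X_t\indi_S]$. As $\Theta'$ is nondecreasing,
\[
\E[(\dot X_t-V_\infty)\indi_S]\ge\E[\Theta'(U)\indi_S]-\frac{\xi^2}2\ge\Theta(\xi)-\frac{\xi^2}2=\Delta(\xi).
\]
All elements of $\partial\JJ(0)$ have the same mean. We may therefore replace $\indi_S$ by $\indi_S-\frac12$ on the left, and the second bound follows from the first.

By \eqref{cut}, $G_t$ jumps over the maximum points of $\Delta$ once $t>s_0/(2\max\Delta)$. For large $t$, it jumps over any given compact subinterval of $\{\Delta>0\}$, which gives the bound by $\ell_-$. Finally $X_t/t\to V_\infty$ in $L^2$. The mass of the largest atom is upper semicontinuous under convergence in law, and it equals $\ell_+$ for the law of $V_\infty$.
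\end{proof}

\section{Classical solutions and the Hilbert transform}\label{sec-class}

In this section we assume that
\begin{equation}\label{smooth}
f_0\in C^1(\R^2),\qquad f_0+|\nabla f_0|\le C(1+|x|)^{-2}(1+|v|)^{-3}.
\end{equation}
Then $\nu_0$ is $C^1$ and satisfies the same bound in $(x,a)$. A \emph{classical solution} is a $C^1$ solution of \eqref{kin} such that each $f_t$ is a probability density and $(1+|v|)^3(f+|\nabla_{x,v}f|)$ is bounded on compact time intervals. For such a solution $\int(1+|v|)f\dd v\le C\sqrt\rho$ on compact time intervals. By Lemma \ref{weak} and Proposition \ref{unique}, it is unique, and it is the only measure solution for as long as it exists. We set
\[
\Lambda(t):=\int_0^t\|\rho_s\|_{L^\infty}\dd s,\qquad u_t(x,a):=\int_{-\infty}^x\nu_t^a(y)\dd y\in[0,h(a)] .
\]

\subsection{Local existence}

Closely related local results are in \cite{bcp,chlw}. We give a proof because we need the continuation criterion.

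\begin{lem}\label{local}
There is a classical solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\Lambda(T^*)=\infty$.
\end{lem}

\begin{proof}
We only use that $\nu_0$ is a $C^1$ probability density with $\nu_0+|\nabla\nu_0|\le C(1+|a|)^{-3}$. Let $K:=\int\sup_x\nu_0^a(x)\dd a$ and $\tau:=(\log2)/(2K)$. Consider the continuous functions $G:[0,\tau]\times\R\to[0,1]$ that are nondecreasing and $2K$-Lipschitz in $x$. For such a $G$, let $Y_s=Y_s(t,x,a)$ solve $\partial_sY_s=a-G_s(Y_s)$ with $Y_t=x$, and put
\[
(\mathcal TG)_t(x):=\int u_0(Y_0,a)\dd a .
\]
For $s\le t$, the map $x\mapsto Y_s$ is increasing and $2$-Lipschitz. Changing $G$ by $\delta$ in the uniform norm changes $Y_s$ by at most $\delta/(2K)$. So $\mathcal T$ preserves this set of functions and is a $\frac12$-contraction. Let $G$ be its fixed point.

Consider any function in the set whose derivatives $\rho=\partial_xG$ and $q=\partial_x\rho$ are bounded and continuous. Then $Y_s':=\partial_xY_s=\exp\int_s^t\rho_r(Y_r)\dd r\in[1,2]$, and $\partial_x^2\mathcal TG=p+\mathcal Vq$, where
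\[
p:=\int\partial_x\nu_0^a(Y_0)(Y_0')^2\dd a,\qquad \mathcal Vq:=\int\nu_0^a(Y_0)Y_0'\int_0^tq_s(Y_s)Y_s'\dd s\dd a .
\]
We have $|p|\le P:=4\int\sup_x|\partial_x\nu_0^a|\dd a$ and $\|(\mathcal Vq)_t\|_\infty\le4K\int_0^t\|q_s\|_\infty\dd s$. Hence the iterates of $\mathcal T$ started from $G_0$ have second derivatives bounded by $Pe^{4Kt}$. By interpolation their first derivatives converge uniformly. For the fixed point, $\rho$ is thus continuous and Lipschitz in $x$, and $q=\partial_x\rho\in L^\infty$ satisfies $q=p+\mathcal Vq$ a.e. The only bounded solution of this Volterra equation is $\sum_k\mathcal V^kp$, which is continuous.

It follows that $\nu_t^a(x):=\nu_0^a(Y_0)Y_0'$ is $C^1$. It satisfies $\nu+|\nabla_{x,a}\nu|\le C(1+|a|)^{-3}$, $\int\nu^a\dd a=\partial_xG$ and
\begin{equation}\label{cont}
\partial_t\nu^a+\partial_x\big((a-G)\nu^a\big)=0 .
\end{equation}
Integrating \eqref{cont} gives $\partial_tG=-\int(a-G)\nu^a\dd a$. The chain rule then shows that $f_t(x,v):=\nu_t^{v+G_t(x)}(x)$ is a classical solution on $[0,\tau]$.

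We can restart the construction from any time $t$. Since $\sup_x\nu_t^a\le e^{\Lambda(t)}\sup_x\nu_0^a$, the new time step is at least $\tau e^{-\Lambda(t)}$. This proves the criterion.
\end{proof}

We denote by $X_t^a(y)$ the solution of $\dot X=a-G_t(X)$ starting from $y$. Then
\begin{equation}\label{jac}
\partial_yX_t^a(y)=\exp\Big(-\int_0^t\rho_s(X_s^a(y))\dd s\Big),\qquad \nu_t^a(X_t^a(y))\,\partial_yX_t^a(y)=\nu_0^a(y).
\end{equation}

\subsection{Estimates}

We use the Hilbert transform in the label variable, without the factor $1/\pi$:
\[
\HH u(a):=\lim_{\eps\to0}\int_{|a-b|>\eps}\frac{u(b)}{a-b}\dd b .
\]
By \eqref{smooth}, $\partial_au_0$ is bounded. Hence $\HH u_0(y,a)$ exists everywhere and
\begin{equation}\label{H0}
|\HH u_0|\le 1+2\|\partial_au_0\|_{L^\infty}.
\end{equation}
The following identity is the key to all our estimates.

\begin{lem}\label{key}
For $t<T^*$ and all $(y,a)$, the transform $\HH u_t(X_t^a(y),a)$ exists and
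\begin{equation}\label{keyid}
\partial_yX_t^a(y)=\exp\Big(\HH u_0(y,a)-\HH u_t\big(X_t^a(y),a\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $u_t(X_t^b(y),b)=u_0(y,b)$, so $\partial_tu(\cdot,b)=-(b-G)\nu^b$. Along a characteristic with another label $a$, the field $G$ cancels:
\begin{equation}\label{cross}
u_t(X_t^a(y),b)-u_0(y,b)=(a-b)\int_0^t\nu_s^b(X_s^a(y))\dd s .
\end{equation}
Divide by $a-b$, integrate over $|a-b|>\eps$ and let $\eps\to0$. The right-hand side increases to $\int_0^t\rho_s(X_s^a(y))\dd s$, and we conclude with \eqref{jac}.
\end{proof}

The next two inequalities are classical \cite{zyg,kerov}; we include their short proof.

\begin{lem}\label{harm}
Let $0<\theta\le1$, and let $u:\R\to[0,\theta]$ be measurable with $\int u\le1$. Then
\begin{equation}\label{zygmund}
\int_\R\frac{e^{p\HH u(a)}}{1+a^2}\dd a\le\frac{\pi e}{1-p\theta}\qquad\text{if }0<p\le1\text{ and }p\theta<1,
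\end{equation}
and
\begin{equation}\label{markov}
\frac1\pi\int_\R\sin(\pi u(a))\,e^{\HH u(a)}\dd a\le\int_\R u .
\end{equation}
\end{lem}

\begin{proof}
The function $g(z):=\int u(b)(z-b)^{-1}\dd b$ is holomorphic in the upper half-plane. It satisfies $-\pi\theta\le\operatorname{Im}g\le0$ and $|g(i)|\le1$, and its boundary values are $\HH u-i\pi u$ almost everywhere. Every nonnegative harmonic function $\phi$ in the half-plane satisfies
\begin{equation}\label{poisson}
\frac1\pi\int_\R\frac{r}{a^2+r^2}\,\phi(a+i0)\dd a\le\phi(ir),\qquad r>0
\end{equation}
(see \cite[Chapters I and III]{garnett} for these facts). Take first $\phi=\operatorname{Re}e^{p(g+i\pi\theta/2)}$. Then $\phi(i)\le e$ and
\[
\phi\ge\cos(\pi p\theta/2)\,e^{p\operatorname{Re}g}\ge(1-p\theta)\,e^{p\operatorname{Re}g},
\]
so \eqref{poisson} with $r=1$ gives \eqref{zygmund}. Take next $\phi=-\operatorname{Im}e^g$, which is nonnegative because $\theta\le1$. As $r\to\infty$, $r\phi(ir)\to\int u$. Multiplying \eqref{poisson} by $r$ and letting $r\to\infty$ gives \eqref{markov}.
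\end{proof}

\subsection{Global existence and blow-up}

\begin{thm}\label{classical}
Assume \eqref{smooth}. The classical solution of \eqref{kin} is global if and only if $\hb\le1$. More precisely, with a constant $C_0$ depending only on $f_0$:
\begin{enumerate}
\item if $\hb<1$, then $\|\rho_t\|_{L^\infty}\le C_0/(1-\hb)$ for all $t\ge0$;
\item if $\hb=1$, then $\|\rho_t\|_{L^\infty}\le2C_0e^{C_0t}$ for all $t\ge0$;
\item if $\hb>1$, then $T^*<\infty$ and $\int_0^{T^*}\|\rho_t\|_{L^\infty}\dd t=\infty$. If moreover $f_0$ has compact support, then $T^*\le s_0/(2\max\Delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\hb\le1$. By \eqref{jac}, \eqref{H0} and \eqref{keyid}, there is a constant $C_1=C_1(f_0)$ such that, for $t<T^*$ and $0<p\le1$,
\[
\nu_t^a(x)\le\frac{C_1}{1+a^2}\min\big(e^{\Lambda(t)},e^{\HH u_t(x,a)}\big)\le\frac{C_1}{1+a^2}\,e^{(1-p)\Lambda(t)}e^{p\HH u_t(x,a)} .
\]
Lemma \ref{harm} applies to $u_t(x,\cdot)$ with $\theta=\hb$. Integrating in $a$, we get
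\[
\|\rho_t\|_{L^\infty}\le\frac{\pi eC_1}{1-p\hb}\,e^{(1-p)\Lambda(t)}\qquad\text{whenever }p\hb<1 .
\]
Set $C_0:=\pi e^2C_1$. If $\hb<1$, take $p=1$. If $\hb=1$, take $1-p=1/(2+\Lambda(t))$. This gives $\Lambda'\le C_0(2+\Lambda)$, hence $2+\Lambda(t)\le2e^{C_0t}$. In both cases we obtain the stated bound, and $T^*=\infty$ by Lemma \ref{local}.

If $\hb>1$, a global classical solution would be a global measure solution without atoms, which contradicts Proposition \ref{atoms}. So $T^*<\infty$, and Lemma \ref{local} gives $\Lambda(T^*)=\infty$. For compactly supported data, the classical solution coincides with the gradient flow before $T^*$, and Theorem \ref{clusters} bounds $T^*$.
\end{proof}

\section{Integrable data and concluding remarks}\label{sec-L1}

\subsection{A weighted bound on the compression}

The constant $C_0$ depends on the regularity of $f_0$. To reach general data we need an estimate that does not. When $\hb\le1$, define
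\[
\sigma_t(x,a):=\frac1\pi\sin\big(\pi u_t(x,a)\big)\,e^{\HH u_t(x,a)}\ge0 .
\]

\begin{lem}\label{weighted}
If \eqref{smooth} holds and $\hb\le1$, then for all $t\ge0$
\begin{equation}\label{logest}
\iint\sigma_0(y,a)\log\frac1{\partial_yX_t^a(y)}\dd y\dd a\le\frac t2 .
\end{equation}
\end{lem}

\begin{proof}
Since $u(\cdot,a)$ is constant along $X^a$, \eqref{keyid} shows that $\sigma$ is transported as a density:
\[
\sigma_s(X_s^a(y),a)\,\partial_yX_s^a(y)=\sigma_0(y,a).
\]
By \eqref{markov}, $\int\sigma_s(x,a)\dd a\le G_s(x)$. Therefore
\[
\iint\sigma_0(y,a)\rho_s(X_s^a(y))\dd y\dd a=\iint\sigma_s(x,a)\rho_s(x)\dd x\dd a\le\int G_s\rho_s\dd x=\frac12 .
\]
Integrate in $s$ and use \eqref{jac}.
\end{proof}

\subsection{Passing to the limit}

Now let $f_0$ be any probability density with $\hb\le1$. Let $c_n\le1$ be the mass of the restriction of $\nu_0$ to $[-n,n]^2$. Compose this restriction with $(x,a)\mapsto(x,c_na)$ and mollify. This produces probability densities $\nu_0^n\in C_c^\infty(\R^2)$ that converge to $\nu_0$ in $L^1$ and whose label marginals are at most $1$. By Theorem \ref{classical}, the data $\nu_0^n(x,v+G_0^n(x))$ generate global classical solutions.

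Their flows satisfy $0\le\partial_yX^n\le1$, $0\le\partial_aX^n\le t$ and $|\partial_tX^n-a|\le1$. Along a subsequence, they converge locally uniformly to a map $X_t^a(y)$. For each $(t,a)$, this map is nondecreasing, $1$-Lipschitz and onto in $y$. Let $j_t(y,a):=\partial_yX_t^a(y)$. For $y<y'$, the distance between the approximate characteristics issued from $y$ and $y'$ with label $a$ decreases at a rate between $0$ and $1$. Hence, for every $a$ and $s\le t$,
\begin{equation}\label{mono}
j_t\le j_s\ \text{ for a.e. }y,\qquad\int_\R(j_s-j_t)\dd y\le t-s .
\end{equation}
We will also use the change of variables formula
\begin{equation}\label{area}
\int_\R\psi(X_t^a(y))\,j_t(y,a)\dd y=\int_\R\psi(x)\dd x\qquad(\psi\ge0\text{ Borel}).
\end{equation}
Let $\eta_t$ be the image of $\eta_0$ under $(y,a)\mapsto(X_t^a(y),a)$.

\begin{lem}\label{ac}
For every $t$, $j_t>0$ holds $\eta_0$-a.e. The curve $\eta$ has a density $\nu\in C(\R_+;L^1(\R^2))$, and it is a measure solution with characteristics $X_t^a(y)$.
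\end{lem}

\begin{proof}
\textbf{Step 1: the Jacobian does not vanish.} Since $0\le u_0,u_0^n\le1$,
\[
\sup_y\|u_0^n(y,\cdot)-u_0(y,\cdot)\|_{L^2}^2\le\|\nu_0^n-\nu_0\|_{L^1}\to0 .
\]
As $\HH$ is bounded on $L^2$, $\sigma_0^n\to\sigma_0$ a.e. along a further subsequence. The bounded weights
\[
\tau_k:=\indi_{[-k,k]^2}\min\big(k,\inf_{n\ge k}\sigma_0^n\big)
\]
increase to $\sigma_0$ a.e. The functional $j\mapsto\iint\tau_k\log(1/j)$ is convex and lower semicontinuous on $\{0\le j\le1\}\subset L^2([-k,k]^2)$, hence weakly lower semicontinuous. Moreover $\partial_yX_t^n\rightharpoonup j_t$ in that space. Lemma \ref{weighted} gives $\iint\tau_k\log(1/j_t)\le t/2$, and by monotone convergence \eqref{logest} holds for $X$.

For a.e. $a$, we have $0<u_0(y,a)<h(a)\le1$ for $\nu_0^a$-a.e. $y$. So $\sigma_0>0$, and therefore $j_t>0$, $\eta_0$-almost everywhere. Call $a$ \emph{good} if $h(a)\le 1$ and, for every $t$, $j_t(\cdot,a)>0$ holds $\nu_0^a$-a.e. By \eqref{mono} it is enough to check integer times, so almost every $a$ is good.

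\textbf{Step 2: densities.} Let $a$ be good and let $N$ be a Lebesgue null set. By \eqref{area}, $j_t=0$ a.e. on $(X_t^a)^{-1}(N)$, so this set is $\nu_0^a$-negligible. Hence $(X_t^a)_\#\nu_0^a$ has a density $\nu_t^a$. We choose it jointly Borel in $(t,x,a)$, by differentiating its distribution function $u_t(\cdot,a)$. We have
\[
\nu_0^a=(\nu_t^a\circ X_t^a)\,j_t\quad\text{a.e.}
\]
Indeed, both sides have the same image under the monotone map $X_t^a$, and neither charges an interval on which this map is constant.

Given $t$ and $\eps>0$, choose $\psi\in C_c(\R^2)$ with $\|\nu_t-\psi\|_{L^1}\le\eps$. Push-forward does not increase the total variation, so \eqref{area} gives
\[
\|\nu_s-\psi\|_{L^1}\le\|\nu_0-\psi(X_s,a)j_s\|_{L^1}\le\eps+\|\psi(X_t,a)j_t-\psi(X_s,a)j_s\|_{L^1}.
\]
The last norm tends to $0$ as $s\to t$, by \eqref{mono} and the continuity of $X$. Thus $\nu\in C(\R_+;L^1)$, and $G$ is continuous.

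\textbf{Step 3: the characteristic equation.} For each $t$, $\eta_t^n\to\eta_t$ narrowly. Since $G_t$ is continuous, $G_t^n\to G_t$ uniformly. By dominated convergence,
\[
X_t^a(y)=y+\int_0^t\big(a-G_s(X_s^a(y))\big)\dd s ,
\]
so $\eta$ is a measure solution.
\end{proof}

It remains to recover the quadratic term of \eqref{kin}. The bound \eqref{bony} below is an interaction estimate of the type introduced by Bony \cite{bony} and used for granular media in \cite{aci}.

\begin{lem}\label{recover}
The function $f_t(x,v):=\nu_t^{v+G_t(x)}(x)$ is a global weak solution of \eqref{kin}, and
\begin{equation}\label{bony}
\int_0^\infty\!\!\int_{\R^3}|v-w|f_t(x,v)f_t(x,w)\dd x\dd v\dd w\dd t\le1 .
\end{equation}
\end{lem}

\begin{proof}
Since $t\mapsto\nu_t$ is continuous in $L^1$ and $t\mapsto G_t$ is continuous in the uniform norm, $f\in C(\R_+;L^1)$.

We first show that \eqref{cross} remains true. Fix $T$ and two good labels $a,b$. Let $\chi_\eps$ be a mollifier in $x$ and let $u^\eps_t:=\chi_\eps*u_t(\cdot,b)$. This function is $C^1$ in $(t,x)$, and it converges pointwise to $u_t(x,b)$, which is continuous in $x$. We have $\frac{\mathrm d}{\mathrm dt}u_t^\eps(X_t^a(y))=R^\eps_t(X_t^a(y))$, where
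\[
R^\eps:=(a-G)\,\chi_\eps*\nu^b-\chi_\eps*\big((b-G)\nu^b\big).
\]
Since $G$ is bounded, $R^\eps\to R:=(a-b)\nu^b$ in $L^1((0,T)\times\R)$. Using $j_T\le j_t$ and \eqref{area},
\[
\int_\R\Big(\int_0^T|R^\eps_t-R_t|(X_t^a(y))\dd t\Big)j_T(y,a)\dd y\le\|R^\eps-R\|_{L^1}\to0 .
\]
Along a subsequence, the inner integral tends to $0$ for a.e. $y$ such that $j_T(y,a)>0$, hence for $\nu_0^a$-a.e. $y$. For these $y$, \eqref{cross} holds on $[0,T]$. By Fubini's theorem, for $\eta_0$-a.e. $(y,a)$ it holds for a.e. $b$ and all $t$.

The left-hand side of \eqref{cross} is at most $h(b)$ in absolute value. Integrating in $b$, we obtain
\[
\int_0^\infty\!\!\int_\R|a-b|\,\nu_s^b(X_s^a(y))\dd b\dd s\le1 ,
\]
and integrating this against $\eta_0$ gives \eqref{bony}. Integrating \eqref{cross} itself in $b$ shows that $V_t:=a-G_t(X_t^a(y))$ is absolutely continuous, with
\[
\dot X_t=V_t,\qquad\dot V_t=-\int(a-b)\nu_t^b(X_t)\dd b=-\int(V_t-w)f_t(X_t,w)\dd w .
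\]
Finally, $f_t$ is the image of $\eta_0$ under $(X_t,V_t)$. For a test function $\phi$, we differentiate $\phi(t,X_t,V_t)$ and integrate against $\mathrm dt\otimes\eta_0$, which \eqref{bony} allows. This gives \eqref{kin}.
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{main}
Let $f_0$ be any probability density on $\R^2$. Then a global measure solution exists, and the following are equivalent:
\begin{enumerate}
\item $h\le1$ almost everywhere;
\item there is exactly one global measure solution, and it has the form $\eta_t=f_t(x,a-G_t(x))\dd x\dd a$, where $f\in C(\R_+;L^1(\R^2))$ is a weak solution of \eqref{kin} satisfying \eqref{bony};
\item for some global measure solution, $\rho_t$ is atomless for almost every $t$.
\end{enumerate}
If these conditions fail, every global measure solution satisfies \eqref{avg} with a positive right-hand side.
\end{thm}

\begin{proof}
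Existence is Proposition \ref{exist}. Lemmas \ref{ac} and \ref{recover}, together with Proposition \ref{unique}, show that 1 implies 2. Clearly 2 implies 3. Proposition \ref{atoms} shows that 3 implies 1, and gives the last assertion.
\end{proof}

In particular, for a compactly supported density $f_0$, the gradient flow of \cite{ac} remains absolutely continuous for all times if and only if \eqref{crit} holds, and in that case it solves the original kinetic equation.

\subsection{Concluding remarks}

\subsubsection*{Mass and coupling constant}

Suppose that the right-hand side of \eqref{kin} is multiplied by $\kappa>0$ and that $f_0$ has mass $M$. Then $\kappa f(t/(\kappa M),x,\kappa Mv)$ solves \eqref{kin} and has mass one. The criterion becomes
\[
\kappa\int_\R f_0\big(x,a-\kappa G_0(x)\big)\dd x\le1\quad\text{for a.e. }a .
\]
This is the exact form, in dimension one, of the small coupling condition. By Section \ref{sec-ex}, product data satisfy it for every $\kappa$.

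\subsubsection*{The periodic case}

Let $f\ge0$ be a $C^1$ solution that is $L$-periodic in $x$, has bounded velocity support and has mass $M>0$ per period. Choose $G$ with $\partial_xG=\rho$ and $\partial_tG=-m$, so that $G_t(x+L)=G_t(x)+M$. Labels are still conserved. The function $h$ of \eqref{crit} is now $M$-periodic, and splitting the $x$-integral into periods shows that its mean value is exactly $1$. Unless $h\equiv1$, there are therefore $a_1<a_2$ with $\int_{a_1}^{a_2}(h-1)>0$. The proof of Proposition \ref{atoms}, applied to two characteristics with these labels and with $\alpha=0$, shows that $f$ cannot be global. On a circle, global regularity thus requires the identity $h\equiv1$, which holds for instance for spatially homogeneous data.

\subsubsection*{Scope of the results}

The assumption that $f_0$ is a density cannot be dropped from Theorem \ref{main}. If $x$ is uniform on $[0,1]$ and $v=-2x$, then $h\le1$, but the characteristics $X_t=(1-2t)y$ all meet at $t=1/2$. Our uniqueness statement concerns measure solutions, and hence all weak solutions covered by Lemma \ref{weak}. We do not know whether a weak solution without that $L^2$ bound must conserve the labels. Finally, the proofs use the first integral of \cite{ac} throughout, and give no information on other potentials or higher dimensions.

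\end{document}
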